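\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\RHom{\operatorname{RHom}\nolimits}
\def\REnd{\operatorname{REnd}\nolimits}
\def\Id{\operatorname{Id}\nolimits}
\def\Ind{\operatorname{Ind}\nolimits}
\def\pos{\operatorname{pos}\nolimits}
\def\Tr{\operatorname{Tr}\nolimits}
\def\Br{\mathrm{Br}}
\def\Gg{{\mathfrak{g}}}
\def\Gsl{{\mathfrak{sl}}}
\def\GS{{\mathfrak{S}}}
\def\CA{{\mathcal{A}}}
\def\CB{{\mathcal{B}}}
\def\CK{{\mathcal{K}}}
\def\CR{{\mathcal{R}}}
\def\CT{{\mathcal{T}}}
\def\BD{{\mathbf{D}}}
\def\Bf{{\mathbf{f}}}
\def\sq{{\mathsf{q}}}
\def\sx{{\mathsf{x}}}

\begin{document}
\title{Transverse knot homology from $2$-Verma modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A quantum group offers two kinds of colours for a knot. Finite-dimensional
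modules give polynomials, which Webster has lifted to homology theories in all
types \cite{We}. Verma modules with generic highest weight give power series,
such as the series $F_K$ of Gukov and Manolescu \cite{GuMa}. We build a homology
theory with colours of the second kind.

Part of such a theory is available for $\Gsl_2$. Naisse and Vaz have
categorified Verma modules \cite{NaVa}, Dupont and Naisse their tensor products
\cite{DuNa}, and Guicardi the braiding \cite{Gui}. The open problem is to close
a braid. Cups and caps have been constructed only for finite-dimensional strands
(cf \cite[\S 5 and \S 7.1]{Gui}), and the quantum trace they should lift is an
infinite sum. For positive braid knots, that sum is known to converge for
$\Gsl_2$ \cite{Pa1} and $\Gsl_3$ \cite{GrSa}.

\smallskip
A related construction is Rouquier's realization of the $2$-Verma module of $\Gsl_2$
by coherent sheaves on zastavas \cite{Rou2}. The highest weight appears there as
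the grading by a torus that contracts the fibres of the zastava, and simple
modules arise when a polynomial $\gamma$ is turned on in a superpotential. Our
setting corresponds to $\gamma=0$, and our highest weight grading to the torus. We work on the Koszul dual side, that of
\cite{NaVa}, which makes sense in all types (the dictionary is in
\S\ref{se:zastava}). The positivity of that grading is what makes the closure of a positive
braid finite.

\smallskip
We close a braid $\beta$ by taking extensions from the functor of $\beta$ to the
identity, among functors that commute with the quiver Hecke category, one strand
being left open. This is a relative form of Khovanov's closure by Hochschild
homology \cite{Kh}. It gives a graded space $H(\beta)$ for every symmetrizable
Kac-Moody algebra $\Gg$.

We show that $H(\beta)$ is an invariant of the \emph{transverse} knot defined by
$\beta$. It is zero on stabilized knots and non-zero on quasipositive ones
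(Theorem \ref{th:main}). Plamenevskaya's class in Khovanov homology \cite{Pl}
behaves in this way; here the whole homology does. When $\Gg$ has finite type,
$H$ is a topological invariant of positive braid knots, it is finite-dimensional
in each degree, and its Euler characteristic is the quantum trace on Verma
modules (Theorem \ref{th:positive}). In particular, that trace converges in all
finite types.

We do not prove finiteness beyond positive braids, and we do not know whether
$H$ separates transverse knots with the same classical invariants. In rank
greater than one, we do not study the loop expansion of the trace.

\smallskip
The categories and bimodules of \S\ref{se:words} and \S\ref{se:braiding} are
Webster's, with the cyclotomic polynomials set to $0$ as in \cite{DuNa,Gui}. We
include proofs of the properties we need.

\section{Words}
\label{se:words}
\subsection{Diagrams}
We fix a field $k$, the Cartan datum $(I,\cdot)$ of $\Gg$, with $I$ finite and
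non-empty, and polynomials $Q_{ij}$ defining its quiver Hecke algebras. We put
$q_i=q^{i\cdot i/2}$.

We add to $I$ a vertex $r$ with $Q_{ir}=Q_{ri}=0$ and we consider the monoidal
category of \cite[\S 3.2]{Rou1}. Its objects are words in black letters $F_i$ and
a red letter $r$, and its morphisms are generated by dots and crossings. The
basis theorem \cite[Theorem 3.7]{Rou1} only requires
$Q_{ab}(s,t)=Q_{ba}(t,s)$, so it applies. A basis is obtained by choosing a
reduced diagram for each colour-preserving bijection and adding dots at its
source. A double crossing involving a red strand is zero, and red strands slide
freely across crossings and black dots.

Let $\CR$ be the subcategory spanned by the diagrams with no red dot. We give
degree $q_i^2$ to a dot $x$ on $F_i$, degree $q^{-i\cdot j}$ to a crossing of
$F_i$ and $F_j$, and degree $\lambda_i$ to a crossing of $F_i$ and $r$, where the
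$\lambda_i$ are new variables. Red crossings have trivial degree. The
\emph{$\lambda$-degree} is the total degree in the $\lambda_i$.

Given $w\in\GS_n$, let $\CB_w\subset\CR$ be the span of the basis diagrams whose
red strands induce $w$. We put $\CT_n=\CB_1$, a category whose objects are the
words with $n$ red letters, and $\CT=\bigoplus_n\CT_n$. The symbols $u,v$ denote
objects of $\CT_0$. The black letters of a word $X\in\CT_n$ give its weight
$\nu(X)\in\mathbf{N}[I]$, and their number is its height. Crossing $F_i$ with $X$
has degree $\kappa_i(X)=\lambda_i^nq^{-i\cdot\nu(X)}$.

Let $D_n$ be the derived category of graded right $\CT_n$-modules. We identify a
word with the module it represents. We write grading shifts multiplicatively,
and omit them when they play no role. ``Built from'' means obtained by shifts,
cones and direct sums. Flipping diagrams upside down gives a duality $\BD$ on
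perfect complexes that fixes words.

\subsection{Shuffles}
The basis theorem gives a decomposition, natural in $P$ and $P'$,
\begin{equation}
\label{eq:shuffle}
\CR(X,PP')=\bigoplus\bigl(\CR(X_1,P)\otimes\CR(X_2,P')\bigr)\circ\tau_{X_1,X_2}.
\end{equation}
The sum is over the splittings of $X$ into two subwords and
$\tau_{X_1,X_2}:X\to X_1X_2$ is the shuffle. So concatenation extends to an exact
product of modules, with $(NN')(X)=\bigoplus N(X_1)\otimes N'(X_2)$, where now the
red letters of $X_1$ precede those of $X_2$.

Given an occurrence $p$ of $F_i$ in $P$, let $a_p:(P\setminus p)F_i\to P$ and
$b_p:P\to F_i(P\setminus p)$ be the diagrams that move only that strand. The flip
of (\ref{eq:shuffle}) gives, naturally in $X$,
\begin{gather}
\label{eq:black}
\CT(XF_i,P)=\bigoplus_{p,\ s\ge0}a_p\circ\bigl(\CT(X,P\setminus p)\otimes x^s\bigr),\\
\label{eq:red}
\CT(rX,urP)\simeq\lambda^{\nu(u)}\,\CT(X,uP).
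\end{gather}
We also use the flips and mirror images of these formulas.

The functor $E_i:N\mapsto N(-F_i)$ is right adjoint to $-\cdot F_i$. Sorting
(\ref{eq:black}) by the factor that contains $p$ gives the Mackey sequence
\begin{equation}
\label{eq:mackey}
0\to N\cdot E_iN'\to E_i(NN')\to\kappa_i(N')\,E_iN\cdot N'\to0,
\end{equation}
which is natural and compatible with $x$ (cf \cite[Proposition 2.18]{KhLa}).

\subsection{Standard objects}
A word is \emph{closed} if it ends with $r$ and \emph{open} if it ends with a
black letter. Let $\CK_n\subset D_n$ be the subcategory of complexes that vanish
on open words.

Let $Y\in\CK_n$. By (\ref{eq:mackey}), we have $E_j(YF_i)\simeq\delta_{ij}Y[x]$
and $E_j(F_iY)\simeq\delta_{ij}\kappa_i(Y)Y[x]$. The element $1\in k[x]$
corresponds by adjunction to a map $c_Y:\kappa_i(Y)YF_i\to F_iY$. Since
$E_j(c_Y)$ commutes with $x$, it is an isomorphism. So the cone $\Bf_i(Y)$ of
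$c_Y$ is in $\CK_n$. For $P$ closed, we define $\Delta_P\in\CK_n$ and $\nabla_P$ by
$$\Delta_r=r,\quad\Delta_{rP}=r\Delta_P,\quad\Delta_{F_iP}=\Bf_i(\Delta_P),
\quad\nabla_P=\BD\Delta_P.$$
Let $\pos X$ be the number of pairs formed by a red letter of $X$ and a black
letter on its right.

\begin{lemma}
\label{le:standard}
\begin{itemize}
\item[(a)] $\Delta_P$ is a bounded complex of words $X$, shifted in
$\lambda$-degree by $\pos X-\pos P$. Its last term is $P$. The other words are
open, with $\pos X>\pos P$.
\item[(b)] We have $\RHom(\Delta_P,F_jW)=0$ for all words $W$.
\item[(c)] $\RHom(\Delta_P,\nabla_{P'})$ lies in $\lambda$-degrees $\le0$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $P$. Part (a) is clear.

(b) The case of $rP$ follows from (\ref{eq:red}). Let $Y=\Delta_P$. By induction
and the mirror image of (\ref{eq:black}), we have
$\RHom(F_iY,F_jW)=\delta_{ij}\RHom(Y,W)[x]$. By induction and (\ref{eq:mackey}),
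the same holds for $\RHom(YF_i,F_jW)=\RHom(Y,E_i(F_jW))$. Naturality of
(\ref{eq:mackey}) shows that composition with $c_Y$ is the identity.

(c) We claim that $\RHom(\Delta_P,X)$ lies in $\lambda$-degrees
$\le\pos X-\pos P$. For $rP$, only words $X=rX_1$ contribute by (b), and we use
(\ref{eq:red}). For $F_iP$, consider an occurrence $p$ of $F_i$ in $X$ with $e$
red letters on its left. It contributes $\RHom(\Delta_P,X\setminus p)[x]$ to
$\RHom(F_i\Delta_P,X)$ with shift $e$, and to $\RHom(\kappa_i\Delta_PF_i,X)$ with
shift $-e$. As $\pos X=\pos(X\setminus p)+e$, the claim follows.

With (a), this bounds the degrees in (c) by $\pos P'-\pos P$. Duality exchanges
$P$ and $P'$, so they are also bounded by $\pos P-\pos P'$.
\end{proof}

By (a), $\Delta_P$ is the projection of $P$ onto $\CK_n$. Induction on the height
shows that every word with $n\ge1$ is built from the $\Delta_Pu$, and also from
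the $\nabla_Pu$. When $n=1$, the object $\nabla_{ur}$ is a shift of the reverse of
$ur$, modulo words with a black first letter. So words are then built from the
$u\nabla_P$ as well. Duality gives
\begin{equation}
\label{eq:nabla}
\RHom(\nabla_P,WF_j)=0\quad\text{and}\quad\nabla_P(F_jW)=0.
\end{equation}

\section{Braiding}
\label{se:braiding}
Let $B_w:D_n\to D_n$ be the derived tensor product with $\CB_w$, so that
$B_w(P)=\CB_w(-,P)$. We write $B_p$ when $w=(p,p+1)$, and $B=B_1$ when $n=2$. By
(\ref{eq:shuffle}),
\begin{equation}
\label{eq:monoidal}
B_{w\times w'}(NN')\simeq B_w(N)B_{w'}(N').
\end{equation}
By the flip of (\ref{eq:shuffle}), $B_w$ also commutes with the right adjoints of
multiplication by $F_i$ on either side, and by $r$ on either side when $w$ fixes
that strand. In particular, it preserves $\CK_n$.

The dot $y_p$ on the $p$-th red strand commutes with $\CT$. So
$f\mapsto y_pf-fy_{p+1}$ is a map of bimodules on $\CB_{(p,p+1)}$. Up to sign, it
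is the smoothing of the red crossing. We obtain a morphism
$\varepsilon:B_p\to\Id$ of degree $0$, compatible with products and invertible on
$r^n$.

\begin{lemma}
\label{le:slide}
Let $w\in\GS_{n+1}$ join the last red letter of the source to the first one of the
target, and let $w'\in\GS_n$ be the permutation of the other strands. Given
$Y\in\CK_n$ of weight $\nu$, moving that strand across gives an isomorphism
$\lambda^\nu B_{w'}(Y)\,r\simeq B_w(rY)$.
\end{lemma}

\begin{proof}
The map is natural because red strands slide freely. By (\ref{eq:shuffle}), both
sides take the value $B_{w'}(Y)(Xu)$ on $Xru$. This is zero if $u$ is not empty,
and the map is bijective if $u$ is empty.
\end{proof}

\begin{prop}
\label{pr:braid}
The $B_p$ are equivalences. Composition of diagrams gives isomorphisms
$B_pB_{p'}\simeq B_{p'}B_p$ for $|p-p'|>1$ and
$B_pB_{p+1}B_p\simeq B_{p+1}B_pB_{p+1}$.
\end{prop}

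\begin{proof}
The objects $Wr\Delta_PW'$ with $W\in\CT_{p-1}$ and $P\in\CT_1$ generate $D_n$.
The functor $B_p$ sends them to the generators $W\Delta_PrW'$, so we only need
to check full faithfulness. Removing $W$ and $W'$ by adjunction, we are left
with the map
$$\RHom(r\Delta_P,X)\to\RHom(\Delta_Pr,BX),\qquad X=urW''\in\CT_2.$$
By the flip of (\ref{eq:shuffle}), both sides are $\RHom(\Delta_P,uW'')$. They
vanish if $u$ is not empty, by Lemma \ref{le:standard}(b), and the map is the
identity if $u$ is empty.

The first relation follows from (\ref{eq:monoidal}). For the second one, we may
assume $n=3$. Let $c$ be the cycle with $\CB_c$ generated by $B_2B_1$, and let
$w_0$ be the longest element. The maps $B_2B_1\to B_c$, $B_1B_c\to B_{w_0}$ and
$B_cB_2\to B_{w_0}$ commute with multiplication by black words. So it is enough to
test them on $rY$, where $Y=Y_1Y_2$ and $Y_1,Y_2\in\CK_1$. Lemma \ref{le:slide}
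identifies the first map with the identity of $Yr$, and the other two with the
identity of $B(Y)r$.
\end{proof}

\section{Closure}
\subsection{Linear functors}
Let $\CA_{m,n}$ be the abelian category of functors $G$ from $\CT_m$ to
$\CT_n$-modules, endowed with maps $G(W)u\to G(Wu)$ that are natural in $W$ and
$u$, associative and unital. We put $G(X,W)=G(W)(X)$ and we extend $G$ to $D_m$ by
derived tensor product. An object of $D(\CA_{m,n})$ is \emph{strict} if its
structure maps are quasi-isomorphisms.

The $B_w$ and the functors $L_Y:W\mapsto YW$ are strict. Given a word $P$, the
right adjoint $\psi_P$ of $L_P$, with $\psi_P(W)(Q)=\CT(PQ,W)$, has structure maps
but is not strict in general. For $Z\in\CT_n$ and $P\in\CT_m$, we put
$[Z,P]=L_Z\psi_P\in\CA_{m,n}$. These objects are projective generators, and
$$\RHom([Z,P],G)=\RHom(Z,G(P)).$$
The notation and the formula extend to $Z\in D_n$ and $P$ perfect.

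By (\ref{eq:shuffle}), $[Z,P]$ is projective in each variable separately. So
composition has a derived version, which is the derived tensor product on the
underlying bimodules. We have $G\circ[Z,P]\simeq[G(Z),P]$ for $G$ strict. With
Proposition \ref{pr:braid}, this shows that $B_p\circ-$ is an equivalence, hence
that $B_p$ is an invertible object of $D(\CA_{n,n})$. Sending $\sigma_p$ to $B_p$,
we attach to $\beta\in\Br_n$ a strict object $B_\beta$, well defined up to
isomorphism.

Let $J=L_r\in\CA_{n-1,n}$. We define
$$H(\beta)=H^*\RHom_{\CA_{n-1,n}}(B_\beta J,J).$$
This space is graded by the cohomological degree, by $q$ and by the $\lambda_i$.

\begin{thm}
\label{th:main}
Let $\beta$ be a braid whose closure is a knot. Up to isomorphism, $H(\beta)$
depends only on the transverse isotopy class $T$ of the closure. We have $H(T)=k$
for the closure of the trivial braid on one strand, $H(T)\neq0$ if $T$ is
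quasipositive, and $H(T)=0$ if $T$ is a negative stabilization.
\end{thm}

The proof is given in \S\ref{se:markov}.

\subsection{Layers}
\begin{lemma}
\label{le:strict}
Let $K=\nabla_P$. The map $\psi_K(W)Q\to\psi_K(WQ)$ is an isomorphism for all words
$W$ and $Q$. The strict objects of $D(\CA_{m,n})$ are those built from the
$[Z,\nabla_P]$ (from the $[Z,\emptyset]$ if $m=0$).
\end{lemma}

\begin{proof}
We may assume that $Q$ is a letter. Let $P'$ be a word. We sort the diagrams in
$\psi_{P'}(WQ)(X)=\CT(P'X,WQ)$ by the source of the strand that ends at $Q$. Those
with source in $X$ span $(\psi_{P'}(W)Q)(X)$, and there are no others if $Q=r$. If
$Q=F_i$, the others span $\CT(P',-F_i)\otimes_\CT\CT(-X,W)$, naturally in $P'$.
This becomes acyclic when $P'$ is replaced by $K$, by (\ref{eq:nabla}).

So the compact objects $[Z,\nabla_P]$ are strict. A strict object orthogonal to
them vanishes on all $\nabla_Pu$, hence is zero.
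\end{proof}

Let $\Ind$ be the left adjoint of the restriction from $D(\CA_{m,m})$ to bimodules
on words of height $d$. It sends $Z\otimes\CT(P,-)$ to $[Z,P]$.

\begin{lemma}
\label{le:layers}
Let $m\ge1$. The object $\Id\in D(\CA_{m,m})$ is the homotopy colimit of a sequence
$0\to I_0\to I_1\to\cdots$ with successive cones $\Ind N_d$, where
$N_d(W)=\Delta_W$ for $W$ closed of height $d$, and $N_d(W)=0$ for $W$ open. We have
$I_0=[r^m,r^m]$, and $\Ind N_d$ is built from objects $[\Delta_P,\nabla_{P'}]$ with
$\nu(P)=\nu(P')$ of height $d$.
\end{lemma}

\begin{proof}
Suppose that $I_{d-1}\to\Id$ has been constructed, and that its cone $G$ is strict
and vanishes in heights $<d$. Let $N_d$ be the restriction of $G$ to height $d$. It
vanishes on open words $W$ by strictness. For $W$ closed, we have
$I_{d-1}(\Delta_W)=0$, since $\RHom(\nabla_{P'}u,\Delta_W)=0$ when $u$ is not empty.
So $N_d(W)=N_d(\Delta_W)=\Delta_W$.

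Thus $N_d$ vanishes on open words in both variables. Such bimodules $N$ are built
from the compact objects $\Delta_P\otimes\RHom(\nabla_{P'},-)$, because the complex
of maps from that object to $N$ is $N(P,P')$. Hence $\Ind N_d$ is strict. We define
$I_d$ as the fibre of the map from $\Id$ to the cone of $\Ind N_d\to G$.
\end{proof}

For $G$ strict, $\RHom(G,G')$ is therefore the homotopy limit of a tower. Its $d$-th
\emph{layer} $\RHom(G\circ\Ind N_d,G')$ is obtained from the complexes
$\RHom(G\Delta_P,G'\nabla_{P'})$ by cones and products.

\subsection{Moving a black strand}
Let $Y$ be a bounded complex of projective $\CT_n$-modules and let
$G\in D(\CA_{m,m+n})$. The counit $E_iY\cdot F_i\to Y$ gives a map
$$\Theta:\RHom(G,L_{E_iY})\to\RHom(GL_{F_i},L_Y)$$
that commutes with the dot $x$. The next lemma says that a black strand can be
moved across the closure. It takes the place of cups and caps.

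\begin{lemma}
\label{le:move}
The map $\Theta$ induces an isomorphism between the cones of $x$.
\end{lemma}

\begin{proof}
We may assume that $G=[Z,P]$ and that $Y$ is a direct sum of words. Let
$b:PF_i\to F_iP$ be the crossing of the last strand with $P$. We sort the diagrams
$Pu\to F_iW$ by the source of the strand that ends at $F_i$. This shows that
$GL_{F_i}$ is projective, freely generated by $b\in GL_{F_i}(ZF_i,P)$ and by the
elements $x^sb_p\in GL_{F_i}(Z,P\setminus p)$. A morphism $\eta:GL_{F_i}\to L_Y$ is
thus an arbitrary family of elements $\eta(b)\in(YP)(ZF_i)$ and
$\eta(x^sb_p)\in(Y(P\setminus p))(Z)$.

Sliding a dot along $b$ gives
$(x\otimes1)b=b(1\otimes x)+\sum_p\pm(1\otimes a_p)(b_p\otimes1)$. So
$$(x\eta)(b)=\eta(b)\,x+\sum_p\pm(1_Y\otimes a_p)(\eta(b_p)\otimes1),\qquad
(x\eta)(x^sb_p)=\eta(x^{s+1}b_p).$$
Compare with (\ref{eq:black}) for the word $YP$. We find that $x$ is injective, and
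that $\eta\mapsto\eta(b)$ identifies its cokernel with
$\bigoplus_{p\in Y}a_p\circ\CT(Z,(Y\setminus p)P)$. On the source $(E_iY\cdot P)(Z)$
of $\Theta$, the dot is injective with the same cokernel, and $\Theta$ induces the
identity.
\end{proof}

\subsection{Curls}
\begin{prop}
\label{pr:curl}
Let $X,Y\in D_n$ be perfect, with $n\ge1$. In $D(\CA_{1,n+1})$,
\begin{itemize}
\item[(a)] $\varepsilon$ induces an isomorphism
$\RHom(X,Y)\to\RHom(B_nL_X,L_Y)$;
\item[(b)] we have $\RHom(B_n^{-1}L_X,L_Y)=0$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume that $X$ is a word. We use induction on its height. Let $C(X,Y)$ be
the cone of the map in (a), or the complex in (b).

\smallskip
$\bullet$ Assume $X=X_1F_i$. The map $\Theta$ is compatible with the maps of (a).
By Lemma \ref{le:move} for $G=B_n^{\pm1}L_{X_1}$, the cone of $x$ on $C(X,Y)$ is
$C(X_1,E_iY/x)$. This is zero, since $E_iY/x$ is perfect by (\ref{eq:black}).

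So $x$ is invertible on $C(X,Y)$, and $C(X,Y)\simeq C(X[x^{-1}],Y)$, where
$X[x^{-1}]$ is the homotopy colimit along $x$. As $\Id$ is built from the $[Z,P]$,
it is enough to see that $\RHom(X[x^{-1}]Z,N)=0$ for all words $Z$ and all perfect
$N$. This holds because $N(XZ)$ is bounded below in $q$-degree.

\smallskip
$\bullet$ Assume $X=X_0r$, and consider (a). Let $P,P'\in\CT_1$ be closed of height
$d>0$. Lemma \ref{le:slide} gives $B_n(X\Delta_P)\simeq X_0\Delta_Pr$. By
(\ref{eq:nabla}), $\nabla_{P'}$ vanishes on closed words, hence so does
$Y\nabla_{P'}$. So all layers with $d>0$ are zero. The remaining layer is
$\RHom(B_n(X_0rr),Yr)\simeq\RHom(X,Y)$, and this identification is inverse to the
map of (a).

\smallskip
$\bullet$ Assume $X=X_0r$, and consider (b). We may take $Y=Y_0\nabla_{P''}$, with
$Y_0$ a word and $P''\in\CT_1$. By adjunction, $C(X,Y)=\RHom(\Id,T)$, where
$T(W',W)=\bigl(Y_0\cdot B(\nabla_{P''}W)\bigr)(X_0rW')$.

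Take $W=\nabla_{P'}$ and $W'$ of the same weight. The complex
$N=B(\nabla_{P''}\nabla_{P'})$ vanishes on words with a black first letter, by
(\ref{eq:nabla}). So only values $N(rW_2)$, with $W_2$ a subword of $W'$, occur in
(\ref{eq:shuffle}). Comparing weights, we must have $P''=r$ and $W_2=W'$. By Lemma
\ref{le:layers}, it follows that $C(X,Y)=0$ if $P''\neq r$. If $P''=r$, we may
replace $T$ by its subobject $V\otimes T_0$, where $V=\CT(X_0,Y_0)$ and
$T_0(W',W)=\CB_{(1,2)}(rW',rW)$.

Let $\phi,\phi':\CT_1\to\CT_0$ be the two functors that erase the red strand. The
functor $\phi$ sends the crossings $rF_i\to F_ir$ to $1$ and the crossings
$F_ir\to rF_i$ to $0$, and $\phi'$ does the opposite. The basis theorem gives
$T_0(W',W)\simeq\CT_0(\phi'W',\phi W)$. Let $R\in\CA_{0,1}$ be $u\mapsto ur$, with
structure maps the crossings $urv\to uvr$. The crossings $W\to\phi(W)r$ make $\phi$
left adjoint to $R$, compatibly with structure maps. So the exact functor
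$-\circ R$ is left adjoint to the exact functor $-\circ\phi$, and
$$\RHom(\Id,V\otimes T_0)=\RHom(\phi',V\otimes\phi)=
\RHom_{\CA_{0,0}}(\phi'R,V\otimes\Id).$$

The structure maps of $\phi'R$ vanish for $v$ not empty. So $\phi'R$ is built from
bimodules $S_{Z,P}=Z\otimes\CT_0(P,-)$ with zero structure maps. Fix $i\in I$. By
(\ref{eq:shuffle}), $S_{Z,P}$ is a direct summand of the cone of $x$ on
$S_{Z,F_iP}L_{F_i}$. Lemma \ref{le:move}, applied to a direct sum of empty words,
shows that $\RHom(S_{Z,P},V\otimes\Id)=0$.
\end{proof}

\subsection{Markov moves}
\label{se:markov}
Given $G\in\CA_{m,n}$, let $G^+\in\CA_{m+1,n+1}$ be universal for maps
$G(W)Q\to G^+(WQ)$ that are natural in $W\in\CT_m$ and $Q\in\CT_1$, and compatible
with the structure maps of $G$ on the left of $Q$ and of $G^+$ on its right. We use
the same notation for the derived functor. We have $[Z,P]^+=L_Z\psi_P$, where now
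$\psi_P\in\CA_{m+1,1}$.

Lemma \ref{le:strict} shows that $L_{G(P)}\to G^+L_P$ is an isomorphism when $G$ is
strict. In particular, $J^+\simeq J$. For $p<n$, the canonical map
$(B_pG)^+\to B_pG^+$ is an isomorphism, as it is one for $G=[Z,P]$ by
(\ref{eq:monoidal}). So $(B_\beta J)^+\simeq B_\beta J$ for $\beta\in\Br_n$.

\begin{lemma}
\label{le:markov}
Let $\beta,\beta'\in\Br_n$. We have
\begin{itemize}
\item[(i)] $H(\sigma_p\beta\sigma_p^{-1})\simeq H(\beta)$ for $2\le p<n$;
\item[(ii)] $H(\beta'\sigma_n\beta)\simeq H(\beta'\beta)$ and
$H(\beta'\sigma_n^{-1}\beta)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from $B_pJ\simeq JB_{p-1}$ and from invertibility.

For (ii), let $G'=B_{\beta'}^{-1}J$. The two spaces are computed by
$\RHom(B_n^{\pm1}G^+,G'^+)$ for $G=B_\beta J$. We show, for every $G$, that the map
$$\RHom(G,G')\to\RHom(G^+,G'^+)\xrightarrow{\varepsilon}\RHom(B_nG^+,G'^+)$$
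is an isomorphism and that $\RHom(B_n^{-1}G^+,G'^+)=0$. We may assume $G=[Z,P]$. The
functor $-\circ\psi_P$ preserves projectives and is left adjoint to $-\circ L_P$. So
$$\RHom(B_n^{\pm1}G^+,G'^+)=\RHom(B_n^{\pm1}L_Z,L_{G'(P)}),$$
and Proposition \ref{pr:curl} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We first move the open strand. Let $n\ge2$ and
$\ell=\sigma_n\cdots\sigma_2\sigma_1^2\sigma_2\cdots\sigma_n$. This is the quotient of
the full twists of $\Br_{n+1}$ and $\Br_n$. So conjugation by $\ell$ agrees with
conjugation by a central element of $\Br_n$, and (ii) gives
$H(\ell\beta\sigma_n\ell^{-1})\simeq H(\beta)$.

Put $a=\sigma_2\cdots\sigma_{n-1}$ and $c=a^{-1}\sigma_1^2a$. We have
$\ell=\ell'c\sigma_n$ with $\ell'\in\langle\sigma_2,\ldots,\sigma_n\rangle$. By (i)
and (ii),
$$H(\beta)\simeq H(c\sigma_n\beta c^{-1})\simeq H(c\beta c^{-1}).$$
So $H$ is invariant under conjugation by $\sigma_1^2,\sigma_2,\ldots,\sigma_{n-1}$.
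These generate the group of braids whose permutation fixes $1$. When the closure of
$\beta$ is a knot, every braid is the product of an element of that group by a power
of $\beta$. Hence $H(\beta)$ depends only on the conjugacy class of $\beta$.

Two braids have transversely isotopic closures if and only if they are related by
conjugations and positive Markov moves \cite{OrSh,Wr}. This proves invariance, and
(ii) gives the vanishing statement. For $n=1$, we have $J=[r,\emptyset]$, hence
$H=k$. If $\beta$ is a product of conjugates of the $\sigma_p$, the maps
$\varepsilon$ give a morphism $B_\beta J\to J$. It is invertible on $r^{n-1}$, hence
non-zero.
\end{proof}

\section{Positive braids}
\label{se:positive}
We assume now that $\Gg$ has finite type.

\subsection{The quantum trace}
We extend scalars to $\mathbf{Q}(q)[\lambda_i^{\pm1}]$ in Grothendieck groups of
perfect complexes. The part $\CT^0$ of $\CT$ of $\lambda$-degree $0$ is a sum of
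tensor products of quiver Hecke algebras of $\Gg$. By \cite{KhLa}, the algebra
$\bigoplus_nK_0(\CT_n)$ is therefore obtained by freely adjoining $r$ to $U_q^-(\Gg)$.
It has a symmetric bilinear form, given on words by the graded dimension of
$\CT(X,X')$. This form is non-degenerate modulo the $\lambda_i$. Duality induces the
involution that fixes words and inverts $q$ and the $\lambda_i$. We denote it by a
bar, so that $\chi\RHom(N,N')=(\overline{N},N')$.

The span $M_n$ of the classes $\Delta_P$ with $P\in\CT_n$ is the orthogonal of the
open words. The operators $\Bf_i(Y)=F_iY-\kappa_i(Y)YF_i$ make $M=M_1$ a free
$U_q^-(\Gg)$-module on $r$. This is the Verma module on whose highest weight vector
$K_i$ acts by $\lambda_i$. We have
$\Bf_i(YY')=\Bf_i(Y)Y'+\kappa_i(Y)Y\Bf_i(Y')$, and multiplication identifies
$M^{\otimes n}$ with $M_n$.

The operator $B$ commutes with the $\Bf_i$ and sends $r\otimes y$ to
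$\lambda^{\nu(y)}y\otimes r$. These properties determine it, since $r\otimes M$
generates $M\otimes M$. So $B$ is the $R$-matrix, normalized to fix $r\otimes r$.

Let $\pi$ be the projection of $M^{\otimes n}$ onto $r\otimes M^{\otimes n-1}$ along
the other weight spaces of the first factor. We put
$2\rho\cdot\nu=\sum_i\nu_i\,(i\cdot i)$. The quantum trace of $\beta$ with one open
strand is
$$Z_\beta=\sum_\nu q^{-2\rho\cdot\nu}\
\overline{\Tr\bigl(\pi B_\beta\mid(r\otimes M^{\otimes n-1})_\nu\bigr)}.$$

\begin{thm}
\label{th:positive}
Let $\beta$ be a positive braid whose closure is a knot $K$. The space $H(\beta)$
depends only on the topological type of $K$. In each degree for $q$ and the
$\lambda_i$, its total dimension is finite. The sum $Z_\beta$ converges in
$\mathbf{Z}((q))[[\lambda_i^{-1}]]$, and it is the Euler characteristic of
$H(\beta)$.
\end{thm}

The proof relies on the three lemmas below.

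\subsection{Contraction}
\begin{lemma}
\label{le:cells}
\begin{itemize}
\item[(a)] If $Y,Y'\in\CK_n$ are perfect, with cohomology in $\lambda$-degrees $\ge t$
and $\ge0$ respectively, then $\RHom(Y,\BD Y')$ lies in $\lambda$-degrees $\le-t$.
\item[(b)] The object $\Ind N_d$ is the homotopy colimit of iterated extensions of
cells $[Y,\BD Y']$. Here $Y$ and $Y'$ are summands of objects $\Delta_P$ of height
$d$, and $Y$ is shifted by a $\lambda$-degree $s\ge0$. There are finitely many cells
for each $s$.
\end{itemize}
\end{lemma}

\begin{proof}
The part of $Y$ of $\lambda$-degree $t$ is a complex of $\CT^0$-modules supported on
closed words. We induce it to $\CT$ and project to $\CK_n$. The result is built from
objects $\Delta_P$ shifted by $t$, and it maps to $Y$. The map is an isomorphism in
$\lambda$-degree $t$, by Lemma \ref{le:standard}(a). Iterating, $Y$ is built from
objects $\Delta_P$ with shifts $\ge t$. Since
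$\RHom(\Delta_P,\BD Y')=\RHom(Y',\nabla_P)$, the same argument for $Y'$ reduces (a) to
Lemma \ref{le:standard}(c).

For (b), we apply this procedure to $N_d$ in both variables. Quiver Hecke algebras
are finite over a polynomial ring and their simple modules are absolutely simple
\cite{KhLa}. In finite type, they have finite global dimension \cite{Mc}. So the same
holds for their tensor products. At each step, the lowest part is therefore a perfect
complex of $\CT^0$-bimodules, and it provides finitely many cells.
\end{proof}

\begin{lemma}
\label{le:bound}
Let $\beta$ be a positive word in which every $\sigma_p$ occurs, and let $P$ be closed
of height $d$. The cohomology of $B_\beta(r\Delta_P)$ lies in $\lambda$-degrees
$\ge d$.
\end{lemma}

\begin{proof}
The red letters of a word $X$ separate it into regions $0,\ldots,n$. Given a set $A$
of regions, let $n_A(X)$ be the number of black letters in them. We say that $N$
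satisfies $(A)$ if $N(X)$ lies in $\lambda$-degrees $\ge d-n_A(X)$ for all $X$. By the
flip of (\ref{eq:red}), $r\Delta_P$ satisfies $(\{1,\ldots,n\})$.

A black strand that crosses no red strand stays in one region, and in a diagram of
$\CB_{(p,p+1)}$ that region is not $p$. So $\CT(X,X')$ lies in $\lambda$-degrees
$\ge n_A(X')-n_A(X)$, and $\CB_{(p,p+1)}(X,X')$ lies in $\lambda$-degrees
$\ge n_A(X')-n_{A\setminus p}(X)$. The bar resolution now shows that $B_pN$ satisfies
$(A\setminus p)$ whenever the bounded complex $N$ satisfies $(A)$. Hence
$B_\beta(r\Delta_P)$ satisfies $(\{n\})$. We conclude since it vanishes on open words.
\end{proof}

\begin{lemma}
\label{le:form}
Given $Y,Y'\in M_n$ of weight $\nu$, we have
$(\overline{Y},\overline{Y'})=q^{-2\rho\cdot\nu}\,\overline{(Y,Y')}$.
\end{lemma}

\begin{proof}
Elements of $M$ are orthogonal to words with a black last letter, and their conjugates
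to words with a black first letter. By (\ref{eq:shuffle}), both forms are therefore
multiplicative on $M^{\otimes n}$. So we may assume $n=1$, and we use induction on
$\nu$.

Let $e_i^L$ and $e_i^R$ be $1-q_i^2$ times the adjoints of left and right
multiplication by $F_i$. On a word, $e_i^L$ removes a letter $F_i$ in all possible
ways, with coefficient $\kappa_i$ of the subword on its left, and $e_i^R$ does the same
with the subword on its right. The operator $e_i^L$ commutes with the $e_j^R$, so it
preserves $M$. Let $Y=\Bf_i(Y_1)$. We have
$\overline{e_i^LY'}=\kappa_i(Y_1)^{-1}e_i^R\overline{Y'}$, hence
$$(Y,Y')=\frac{(Y_1,e_i^LY')}{1-q_i^2}\quad\text{and}\quad
(\overline{Y},\overline{Y'})=-\frac{(\overline{Y_1},\overline{e_i^LY'})}{1-q_i^2}.$$
The lemma follows, as $-(1-q_i^{-2})/(1-q_i^2)=q_i^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:positive}]
Two positive braids with the same closure are related by conjugations and positive
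Markov moves \cite[\S 1.3]{EtVH}. So the first assertion follows from Theorem
\ref{th:main}.

We may assume $n\ge2$. Every $\sigma_p$ occurs in $\beta$, since $K$ is a knot. A cell
$[Y,\BD Y']$ of $\Ind N_d$ with shift $s$ contributes
$\RHom(B_\beta(rY),\BD(rY'))$. By Lemmas \ref{le:cells}(a) and \ref{le:bound}, this lies
in $\lambda$-degrees $\le-d-s$. So finitely many cells contribute to a given
$\lambda$-degree. Each contribution is a complex of maps between perfect complexes, so
it is bounded below in $q$ and finite-dimensional in each degree. This proves
finiteness.

Fix a weight $\nu$ and let $\omega=\sum\pm Y\otimes Y'$ be the signed sum of the cells of
that weight. Evaluating $N_d$ on closed words $X$ and $W$ gives
$$\sum\pm(\Delta_X,Y)(Y',\Delta_W)=(\Delta_X,\Delta_W).$$
So $\omega$ is the inverse of the form on $(M_{n-1})_\nu$. By Lemma \ref{le:form}, these
cells contribute $q^{-2\rho\cdot\nu}$ times the conjugate of
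$\sum\pm(B_\beta(rY),rY')$ to the Euler characteristic. The map $Y\mapsto rY$ preserves
the form and $\pi$ is the orthogonal projection onto its image. So the last sum is the
trace of $\pi B_\beta$.
\end{proof}

\section{Zastavas}
\label{se:zastava}
We take now $\Gg=\Gsl_2$.

\subsection{The Gukov-Manolescu series}
Put $\sq=q^2$, $\sx=q^2\lambda^2$ and $m_i=\Delta_{F^ir}\in M$. Induction on $i$, using
that $B$ commutes with $\Bf$, shows that the conjugate of the coefficient of
$m_{i'}\otimes m_{j'}$ in $B(m_i\otimes m_j)$ is
$$\delta_{i+j,i'+j'}\,\lambda^{-j-j'}\sq^{jj'}\binom{i}{j'}_{\sq}\
\prod_{l=j'}^{i-1}(1-\lambda^{-2}\sq^l).$$
After rescaling $m_i$ by $\prod_{l<i}(1-\lambda^{-2}\sq^l)$, this is $(\sx/\sq)^{1/2}$ times
the $R$-matrix of \cite[\S 2.1]{Pa2}. For a positive braid knot of genus $g(K)$, Park's
state sum formula \cite[Theorem 1]{Pa2} becomes
$$F_K(\sx,\sq)=(\sx^{1/2}-\sx^{-1/2})\,(\sq/\sx)^{g(K)}\,\chi(H(K)).$$

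\subsection{Koszul duality}
Let $S$ be the ring of functions on the space of monic polynomials $g$ of degree $d$. The
zastava $V_d$ is the space of pairs $(g,h)$ with $\deg h<d$. The superpotential of
\cite[\S 4]{Rou2} is the residue of $\gamma h/g$. It identifies the dual vector bundle with
the space of pairs $(g,\gamma)$, where $\gamma=\gamma_0+\cdots+\gamma_{d-1}x^{d-1}$. Let
$\Omega_d=S\otimes\Lambda(\omega_0,\ldots,\omega_{d-1})$, with $\omega_s$ of degree
$\lambda^2q^{-2s}$ and cohomological degree $-1$.

\begin{prop}
The dg algebra $\REnd(\Delta_{F^dr})$ is quasi-isomorphic to a matrix algebra over
$\Omega_d$.
\end{prop}

\begin{proof}
We deform $\CT_1$ over $\Gamma=k[\gamma_0,\ldots,\gamma_{d-1}]$ by setting $Q_{Fr}=\gamma(x)$.
The basis theorem and the construction of $\Delta=\Delta_{F^dr}$ remain valid. Let
$A=\REnd(\Delta)$. It is computed by $\Delta(F^dr)$, a complex of finitely generated free
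$(S\otimes\Gamma)$-modules in degrees $-d,\ldots,0$.

The algebra $H^0(A)$ is the quotient of $\operatorname{End}_S(k[x_1,\ldots,x_d])\otimes\Gamma$
by the morphisms that factor through open words. This ideal is generated by $\gamma(x_d)$,
whose matrix entries generate $(\gamma_0,\ldots,\gamma_{d-1})$. So $H^0(A)$ is a matrix algebra
over $S$, and $H^*(A)$ is supported in codimension $d$. By the acyclicity lemma of Peskine and
Szpiro, $A\simeq H^0(A)$. The proposition follows by applying $-\otimes^{\mathbf{L}}_\Gamma k$.
\end{proof}

Up to a regrading, $\Omega_d$ is the Koszul dual of $k[V_d]$ used in \cite[\S 3]{Rou2}. So
$\CK_1$ contains the equivariant coherent sheaves on the $V_d$, and $\lambda^2$ is the weight of
the torus that scales $h$. For two strands, the cells of Lemma \ref{le:cells} can be taken from
the Koszul resolution of $\Omega_d$ as a bimodule, and their shift $s$ is twice the polynomial
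degree in $h$.

\subsection{The trefoil}
Let $\beta=\sigma_1^3$. Lemma \ref{le:slide} and its mirror image give
$B(r\Delta_P)\simeq\lambda^d\Delta_Pr$ and $B(\nabla_Pr)\simeq\lambda^dr\nabla_P$ in height $d$.
By Lemma \ref{le:cells}, the $d$-th layer lies in $\lambda$-degrees $\le-2d$.

Let $\Delta=\Delta_{Fr}$ and $\nabla=\nabla_{Fr}$. We apply $B$ to the triangle
$\lambda\,rFr\to Frr\to\Delta r$ and project to $\CK_2$. This shows that $B(\Delta r)$ is an
iterated extension of $\Delta r$, $\lambda\,r\Delta$ and $\lambda^2\Delta r[1]$. So $B^3(r\Delta)$
is an iterated extension of $\lambda^2r\Delta$, $\lambda^4r\Delta[1]$ and shifts of $\Delta r$.

We have $\RHom(\Delta r,r\nabla)=0$, and the part of $\RHom(\Delta,\nabla)$ of $\lambda$-degree $0$
is $k[x][-1]$. There are two cells with $s=0$. They are joined by $x\otimes1-1\otimes x$, which acts
by $0$ since the dot is central. The Poincar\'e series of $H(\sigma_1^3)$ is therefore
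$$1+\lambda^{-2}\,\frac{t+q^{-2}t^2}{1-q^2}+O(\lambda^{-3}),$$
where $t$ records the cohomological degree. The part of $\lambda$-degree $-2$ is
infinite-dimensional, while its Euler characteristic is the single monomial $q^{-2}\lambda^{-2}$.

\end{document}
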